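# A short proof that the free loop transfer recovers the Becker–Gottlieb transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lind and Malkiewich proved that the Becker–Gottlieb transfer of a fibration with finitely dominated fibres is obtained from its THH transfer by restricting to constant loops and evaluating at the basepoint. We give a short proof that uses only the universal property of THH as a coend and Spanier–Whitehead duality for finite spectra. It also gives coherent naturality and their refinement with target $E\times_B LB$.

## 1. Introduction

Write $\mathbb S[X]=\Sigma^\infty_+X$. Let $c\colon X\to LX$ be the inclusion of constant loops and $e\colon LX\to X$ the evaluation at the basepoint. We use the same letter for a map of spaces and its stabilization.

A fibration $f\colon E\to B$ is *perfect* if its fibres $F_b$ are finitely dominated. It then has a Becker–Gottlieb transfer $\tau\colon \mathbb S[B]\to\mathbb S[E]$ and a free loop transfer $\tau_{\mathrm{THH}}\colon \mathbb S[LB]\to\mathbb S[LE]$.

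**Theorem** (Lind–Malkiewich [LM, Theorem 1.2 and §7.2]). *Let $f\colon E\to B$ be any perfect fibration, and put $j=(e,Lf)\colon LE\to E\times_B LB$. Then*

**(a)** $e\circ\tau_{\mathrm{THH}}\circ c\simeq\tau$;

**(b)** $j\circ\tau_{\mathrm{THH}}\circ c\simeq j\circ c\circ\tau$.

*Both homotopies can be chosen coherently natural for pullback squares of perfect fibrations.*

The theorem is an ingredient in the recent counterexamples to functoriality of $\tau$ [LMN, NS].

### Previous proofs

Special cases of the $A$-theory analogue are due to Douglas [Do] and Dorabiała–Johnson [DJ]. I know of two proofs of (a) in general.

Lind and Malkiewich [LM, §§5–7] first identify $\tau_{\mathrm{THH}}$ with a bicategorical trace of parametrized spectra. They then decompose $\tau$ using two Costenoble–Waner dual pairs in a second, fibrewise bicategory. Finally they compare the symmetry in one bicategory with the cyclic isomorphism in the other.

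Carmeli, Cnossen, Ramzi and Yanovski [CCRY, Theorem E] deduce (a) from their theory of generalized characters. That theory consists of a coherent character formula and an induced character formula (their Theorems A and B). It is built on the functoriality of traces in symmetric monoidal $(\infty,2)$-categories and on a computation of traces in categories of spans (their §§2–5). They also treat coefficient categories other than spectra, which we do not.

### What is new

The proof is new; the statement is not. We write down a map
$$\rho\colon \mathrm{THH}(C_X)\to\mathbb S[X],$$
where $C_X$ is the category of compact local systems of spectra on $X$. By construction, $\rho$ sends the class of *every* object to the trace of the $\mathbb S[X]$-coaction on its homology. We read this formula twice. On points of $X$ it says that $\rho=e$. On the fibres of $f$ it is the definition of $\tau$.

In the language of [CCRY], $\rho$ is a generalized character of the constant local system, and the idea of treating $e$ as a character is theirs. The simplification is to define $\rho$ directly on a coend over all of $C_X$. Its values are then part of its definition, so neither a character formula nor an induction formula is needed. We never compute $\tau_{\mathrm{THH}}$ or the inverse of the equivalence $\mathbb S[LX]\to\mathrm{THH}(C_X)$. The only objects we dualize are finite spectra.

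Section 2 recalls the definitions, and Section 3 is the whole proof of (a). Section 4 deduces naturality and (b). The appendix checks that our definitions agree with the point-set ones in [LM]. No result of [LM] or [CCRY] is used.

## 2. Definitions

We work with $\infty$-categories. Spaces are $\infty$-groupoids, fibres and colimits are homotopy fibres and colimits, and *natural* means coherently natural. We write $\mathrm{Map}$ for mapping spaces, $\hom$ for mapping spectra, $\otimes$ for the smash product, $DA=\hom(A,\mathbb S)$, and $C^\simeq$ for the space of objects of $C$.

Since $\mathbb S[B]=\operatorname{colim}_B\mathbb S$, a map $\mathbb S[B]\to Y$ is the same as a family of maps $\mathbb S\to Y$, natural in $b\in B$.

### 2.1. The Becker–Gottlieb transfer

For a finite spectrum $A$ and a map $d\colon A\to A\otimes Y$, put
$$t_d\colon\ \hom(A,A)\xleftarrow{\ \simeq\ }DA\otimes A\xrightarrow{1\otimes d}DA\otimes A\otimes Y\xrightarrow{\mathrm{ev}\otimes1}Y .$$
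The identity of $A$ corresponds to the coevaluation, so $\operatorname{tr}(d)=t_d(\mathrm{id}_A)\colon\mathbb S\to Y$ is the usual trace [DP]. If $A=\mathbb S$, then $t_d=d$.

For a map $p\colon T\to X$, let
$$d_p\colon\mathbb S[T]\to\mathbb S[T]\otimes\mathbb S[X]$$
be induced by the graph $(\mathrm{id},p)$. If $T$ is finitely dominated, then $\operatorname{tr}(d_p)$ is the trace of the diagonal of $T$, followed by $p$.

Let $i_b\colon F_b\to E$ be the inclusion. The transfer $\tau$ is the fibrewise trace of the fibrewise diagonal, pushed forward to a point [BG]. In other words, it is the family
$$b\longmapsto \operatorname{tr}(d_{i_b})\colon\mathbb S\to\mathbb S[E]. \tag{1}$$

### 2.2. Topological Hochschild homology

Let $C$ be a small stable $\infty$-category. Its twisted arrow category is the right fibration $\mathrm{Tw}(C)\to C^{\mathrm{op}}\times C$ with fibre $\mathrm{Map}(W,V)$ over $(V,W)$ [HA, §5.2.1]. Topological Hochschild homology is the coend
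$$\mathrm{THH}(C)=\operatorname*{colim}_{(W\to V)\in \mathrm{Tw}(C)}\hom(V,W).$$
A cocone with vertex $Y$ is a map of right fibrations from $\mathrm{Tw}(C)$ to the pullback of $\mathrm{Sp}_{/Y}$ along $\hom$. So a map $\rho\colon\mathrm{THH}(C)\to Y$ is the same as a transformation
$$\theta\colon\mathrm{Map}(W,V)\longrightarrow\mathrm{Map}\big(\hom(V,W),Y\big),\qquad\text{natural in }V,W\in C. \tag{2}$$

The identity arrows give maps $\kappa_V\colon\hom(V,V)\to\mathrm{THH}(C)$, natural in $V\in C^\simeq$ and compatible with exact functors. Under (2), we have $\rho\circ\kappa_V=\theta(\mathrm{id}_V)$. We write
$$[V]=\kappa_V(\mathrm{id}_V)\colon\mathbb S\to\mathrm{THH}(C).$$

### 2.3. The free loop transfer

For a space $X$, let $\mathrm{Sp}_X=\mathrm{Fun}(X^{\mathrm{op}},\mathrm{Sp})$ and $y(x)=\mathbb S[\mathrm{Map}_X(-,x)]$. For presentable stable $\mathcal D$, restriction along $y$ is an equivalence
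$$\mathrm{Fun}^{L}(\mathrm{Sp}_X,\mathcal D)\simeq\mathrm{Fun}(X,\mathcal D), \tag{3}$$
where $\mathrm{Fun}^L$ denotes colimit-preserving functors [HTT, 5.1.5.6; HA, 1.4.4.5]. The compact objects of $\mathrm{Sp}_X$ form the thick subcategory $C_X$ generated by the $y(x)$. A map $g\colon X\to X'$ induces a functor $g_!$ with $g_!y=yg$, left adjoint to restriction $g^*$.

For $p\colon T\to X$, put
$$V_p=\operatorname*{colim}_{t\in T}y(p(t)).$$
This is the local system $x\mapsto\mathbb S[p^{-1}(x)]$. If $T$ is finitely dominated, then $V_p$ is a retract of a finite colimit of objects $y(x)$, so it lies in $C_X$.

The fibre of $i_b\colon F_b\to E$ over $x$ is $\mathrm{Map}_B(f(x),b)$. Hence
$$f^*y(b)\simeq V_{i_b},\qquad\text{naturally in } b. \tag{4}$$
In particular, $f^*$ carries $C_B$ into $C_E$ when $f$ is perfect.

The fibration $e\colon LX\to X$ exhibits $LX$ as $\operatorname{colim}_{x}\mathrm{Map}_X(x,x)$, with $c$ picking out the identities. The standard equivalence, natural in $X$, is
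$$\iota_X\colon\ \mathbb S[LX]=\operatorname*{colim}_{x\in X}\mathbb S[\mathrm{Map}_X(x,x)]\xrightarrow{\ y\ }\operatorname*{colim}_{x\in X}\hom(yx,yx)\xrightarrow{\ \kappa\ }\mathrm{THH}(C_X)$$
(see the appendix). The free loop transfer is
$$\tau_{\mathrm{THH}}=\iota_E^{-1}\circ\mathrm{THH}(f^*)\circ\iota_B .$$

## 3. Proof of (a)

Fix a space $X$. Using (3), define:

- $H\colon\mathrm{Sp}_X\to\mathrm{Sp}$, the colimit-preserving functor for which $Hy$ is the constant functor $\mathbb S$;
- $\delta\colon H\to H\otimes\mathbb S[X]$, the transformation whose restriction along $y$ is the colimit cocone $x\colon\mathbb S\to\mathbb S[X]$.

Thus $HV$ is the homology of $X$ with coefficients in $V$, and $\delta$ is its coaction. Since $H$ is exact and $Hy(x)=\mathbb S$, it sends $C_X$ to finite spectra.

The graph $T\to T\times X$ of a map $p\colon T\to X$ is the colimit over $t\in T$ of the maps $p(t)\colon *\to X$. Taking colimits over $T$ in the definitions of $H$ and $\delta$ therefore gives
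$$HV_p\simeq\mathbb S[T],\qquad \delta_{V_p}\simeq d_p,\qquad\text{naturally in } p. \tag{5}$$

**Lemma 1.** *There is a map $\rho\colon\mathrm{THH}(C_X)\to\mathbb S[X]$ such that, naturally in $V\in C_X^\simeq$, the composite $\rho\circ\kappa_V$ is*
$$\hom(V,V)\xrightarrow{\ H\ }\hom(HV,HV)\xrightarrow{\ t_{\delta_V}\ }\mathbb S[X].$$
*In particular, $\rho[V]\simeq\operatorname{tr}(\delta_V)$, naturally in $V\in C_X^\simeq$.*

*Proof.* The following maps are natural in $V,W\in C_X$:
$$\alpha\colon\ \hom(V,W)\xrightarrow{H}\hom(HV,HW)\xleftarrow{\simeq}DHV\otimes HW\xrightarrow{1\otimes\delta_W}DHV\otimes HW\otimes\mathbb S[X],$$
$$\beta\colon\ \mathrm{Map}(W,V)\xrightarrow{DH}\mathrm{Map}(DHV,DHW)\simeq\mathrm{Map}(DHV\otimes HW,\mathbb S).$$
The backward arrow is an equivalence because $HV$ is finite. So
$$\theta(u)=(\beta(u)\otimes1)\circ\alpha$$
is a transformation of the form (2), and it defines $\rho$. Since $\beta(\mathrm{id}_V)=\mathrm{ev}$, we have $\rho\circ\kappa_V=\theta(\mathrm{id}_V)=t_{\delta_V}\circ H$. ∎

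**Lemma 2.** $\rho\circ\iota_X\simeq e$.

*Proof.* Apply Lemma 1 to the family $V=y(x)$. It shows that $\rho\circ\iota_X$ is given by the cocone
$$\mathbb S[\mathrm{Map}_X(x,x)]\xrightarrow{\ Hy\ }\hom(\mathbb S,\mathbb S)=\mathbb S\xrightarrow{\ t_{\delta_{yx}}\ }\mathbb S[X],\qquad x\in X.$$
The functor $Hy$ factors through $X\to *$, so the first map is induced by $\mathrm{Map}_X(x,x)\to *$. Its colimit over $x$ is $e$. The second map is $t_{\delta_{yx}}=\delta_{yx}=x$. This is the colimit cocone, which induces the identity of $\mathbb S[X]$. ∎

*Proof of (a).* By definition, $\iota_B\circ c$ is the family $b\mapsto[y(b)]$. By Lemma 2 for $X=E$, we have $e\circ\iota_E^{-1}\simeq\rho$. Hence $e\circ\tau_{\mathrm{THH}}\circ c$ is the family
$$b\ \longmapsto\ \rho[f^*y(b)]\ \simeq\ \rho[V_{i_b}]\ \simeq\ \operatorname{tr}(\delta_{V_{i_b}})\ \simeq\ \operatorname{tr}(d_{i_b}).$$
The three homotopies come from (4), Lemma 1 and (5), and each is natural in $b$. By (1), the last family is $\tau$. ∎

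## 4. Naturality and proof of (b)

Both follow from a standard assembly argument (compare [WW]).

Let $\mathcal P$ be the $\infty$-category whose objects are perfect fibrations and whose morphisms are pullback squares. Let $\mathcal F\subset\mathcal P$ be the full subcategory of fibrations $F\to *$. Every morphism in $\mathcal F$ is an equivalence.

A morphism from an object of $\mathcal F$ to $f$ is the inclusion of a fibre, so $\mathcal F_{/f}\simeq B$. Therefore $f\mapsto\mathbb S[B]$ is the left Kan extension of the constant functor $\mathbb S$ on $\mathcal F$. For every functor $\Phi\colon\mathcal P\to\mathrm{Sp}$, restriction is thus an equivalence
$$\mathrm{Nat}_{\mathcal P}(\mathbb S[B],\Phi)\xrightarrow{\ \simeq\ }\mathrm{Nat}_{\mathcal F}(\mathbb S,\Phi|_{\mathcal F}). \tag{6}$$

**Both transfers are natural on $\mathcal P$.** By (1), $\tau$ is the transformation that corresponds under (6) to the trace of the diagonal of $F$.

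For $\tau_{\mathrm{THH}}$, consider a pullback square $f'\to f$ with components $g'\colon E'\to E$ and $g\colon B'\to B$. The base change map $g'_!f'^*\to f^*g_!$ is an equivalence. Indeed, both sides preserve colimits, and on $y(b')$ it is induced by the equivalence of fibres $F'_{b'}\to F_{g(b')}$. So we may pass to right adjoints in the functor $f\mapsto f_!$ [HA, 4.7.4.18]. This makes $f\mapsto(f^*\colon C_B\to C_E)$, and hence $\tau_{\mathrm{THH}}$, functorial on $\mathcal P$. On equivalences this functoriality is just transport of structure, by uniqueness of adjoints.

**Naturality of (a).** Section 3 makes no choices. The data $H$, $\delta$ and $\rho$ are defined by the universal properties (2) and (3), which are natural in $X$, and all the homotopies are the canonical ones. The resulting homotopy is therefore natural for equivalences of fibrations.

In particular, it identifies the restrictions of $e\circ\tau_{\mathrm{THH}}\circ c$ and $\tau$ to $\mathcal F$. By (6) with $\Phi(f)=\mathbb S[E]$, this identification extends to a homotopy of natural transformations on $\mathcal P$.

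**Proof of (b).** Take $\Phi(f)=\mathbb S[E\times_BLB]$. When $B=*$, we have $j=e$ and $j\circ c=\mathrm{id}$. So the two sides of (b) restrict on $\mathcal F$ to the two sides of (a). By (6), they are naturally homotopic on $\mathcal P$. This completes the proof of the theorem. ∎

**Remark.** The $A$-theory statement [LM, Corollary 1.3] follows as usual. The unit $\mathbb S[X]\to A(X)=K(C_X)$ is the family of classes of the $y(x)$. The Dennis trace commutes with exact functors and sends the class of $V$ to $[V]$, naturally in $V\in C_X^\simeq$. Waldhausen's retraction $A(X)\to\mathbb S[X]$ is the Dennis trace followed by $e\circ\iota_X^{-1}$. Hence the composite $\mathbb S[B]\to A(B)\to A(E)\to\mathbb S[E]$ is $e\circ\tau_{\mathrm{THH}}\circ c\simeq\tau$.

## Appendix. Agreement with the point-set definitions

This appendix only translates between standard models. We use two facts.

- Parametrized spectra over $X$ model $\mathrm{Sp}_X$, compatibly with smash products and base change. For $X=BG$, this category is also modelled by $\mathbb S[G]$-modules, with $y(*)$ the free module and pullback given by restriction of scalars [ABG, Appendix B].
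- If a spectral category presents the stable $\infty$-category $C$, then its bimodules model the functors $C^{\mathrm{op}}\times C\to\mathrm{Sp}$ that are exact in each variable [BGT, §§3–4].

By the first fact, (1) is the definition of $\tau$ in [LM, Example 4.9].

For connected $E$ and $B$, the transfer in [LM, §2.3] is the map that restriction of perfect modules induces on the derived cyclic bar construction $N^{\mathrm{cyc}}$. It is transported to free loop spaces along the classical equivalence
$$\mathbb S[LBG]\simeq N^{\mathrm{cyc}}(\mathbb S[G])\longrightarrow N^{\mathrm{cyc}}(C_{BG}). \tag{7}$$
The next proposition shows that this transfer is our $\tau_{\mathrm{THH}}$.

**Proposition.** *There is a natural equivalence $\mathrm{THH}(C)\simeq N^{\mathrm{cyc}}(C)$. The map $\iota_X$ is an equivalence for every $X$, and for $X=BG$ it is (7).*

*Proof.* For a spectral category $\mathcal A$, the spectrum $N^{\mathrm{cyc}}(\mathcal A)$ is the derived tensor product $\mathcal A\otimes_{\mathcal A^{\mathrm{op}}\otimes\mathcal A}\mathcal A$, computed with the bar resolution. By adjunction, maps $N^{\mathrm{cyc}}(\mathcal A)\to Y$ are the same as derived bimodule maps
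$$\mathcal A(W,V)\longrightarrow\hom(\mathcal A(V,W),Y). \tag{8}$$
Put $M(W,V)=\hom(\hom(V,W),Y)$ for $V,W\in C$, and consider
$$\Omega^\infty\colon\ \mathrm{Nat}(\hom,M)\longrightarrow\mathrm{Nat}(\mathrm{Map},\Omega^\infty M).$$
The source is $\mathrm{Map}(N^{\mathrm{cyc}}(C),Y)$ by (8), and the target is $\mathrm{Map}(\mathrm{THH}(C),Y)$ by (2). Composition with $\Omega^\infty$ is fully faithful on exact functors $C\to\mathrm{Sp}$ [HA, 1.4.2.23]. Applying this in the variable $V$ shows that the displayed map is an equivalence. It is natural in $C$ and $Y$, which proves the first claim.

Now let $C=C_X$. The Yoneda lemma gives $\hom(yx,yx')=\mathbb S[\mathrm{Map}_X(x,x')]$. So restriction along $y$ gives a map
$$\mathrm{Nat}(\hom,M)\longrightarrow\mathrm{Nat}\big(\mathbb S[\mathrm{Map}_X],\,M(y-,y-)\big). \tag{9}$$
By (3) and $\mathrm{Ind}(C_X)=\mathrm{Sp}_X$, restriction identifies functors on $C_X^{\mathrm{op}}\times C_X$ that are exact in each variable with functors on $X^{\mathrm{op}}\times X$. Hence (9) is an equivalence.

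The identity arrows give an equivalence $X\simeq\mathrm{Tw}(X)$. Evaluation at them therefore identifies the target of (9) with
$$\lim_{x\in X}\mathrm{Map}(\hom(yx,yx),Y)=\mathrm{Map}(\mathbb S[LX],Y).$$
Under this identification, (9) is precomposition with $\iota_X$. So $\iota_X$ is an equivalence.

For $X=BG$, (8) also identifies the target of (9) with $\mathrm{Map}(N^{\mathrm{cyc}}(\mathbb S[G]),Y)$. It identifies (9) with restriction along the second map in (7). The equivalence $X\simeq\mathrm{Tw}(X)$ says here that the $(G\times G)$-space $G$ is the orbit of $1$, with stabilizer the diagonal. This is the identification that gives the classical equivalence $N^{\mathrm{cyc}}(G)\simeq EG\times_GG^{\mathrm{ad}}\simeq LBG$. Thus $\iota_{BG}$ is (7). ∎

For disconnected spaces, [LM] adds the transfers of the components, and our map does the same. By naturality we may take $B$ connected, so that $E$ has finitely many components $E_k$. Restriction $C_E\to C_{E_k}$ is the identity on $C_{E_k}$ and zero on the other summands. It therefore induces the projection $\mathbb S[LE]\to\mathbb S[LE_k]$. Hence the $k$-th coordinate of $\tau_{\mathrm{THH}}$ is the transfer of $E_k\to B$.
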